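\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Entropy Bound for ReLZ by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
ReLZ is a two-stage approximation of the Lempel--Ziv (LZ) parsing, due to Kosolobov, Valenzuela, Navarro, and Puglisi. Their main theorem says that, for a string of length $n$ over an alphabet of size $\sigma = O(n)$, the rightmost encoding of ReLZ takes at most $nH_k + o(n\log\sigma)$ bits for all $k = o(\log_\sigma n)$. We give a short self-contained proof. It shows by counting that, with negligibly many exceptions, pointing to a phrase costs hardly more than spelling it out with the order-$k$ statistics of the text. The proof uses no bound on the entropy of a parsing and no convexity, and it covers all $k$ and $\sigma$ at once.

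We also give a shorter proof of their second theorem, that ReLZ can have $\Omega(\log n)$ times more phrases than LZ. Our example attains the ratio $\Omega(n^{1/3})$, which refutes their conjecture that the logarithmic ratio is tight.
\end{abstract}

\section{Introduction}

The Lempel--Ziv (LZ) parsing~\cite{LZ76,LZ77} compresses a text by replacing substrings with pointers to earlier occurrences. The fast algorithms that compute it index the whole text, which may not fit in memory. Relative Lempel--Ziv (RLZ)~\cite{KPZ10} indexes only a reference string, but misses the repetitions absent from that string. Kosolobov, Valenzuela, Navarro, and Puglisi~\cite{KVNP} combined the two in ReLZ, which runs LZ on the sequence of phrases produced by RLZ. They proved that the rightmost encoding of ReLZ attains the $k$th order empirical entropy $H_k$, as does that of every LZ-like parsing with $O(n/\log_\sigma n)$ phrases.

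Their proof is the only one we know. It first uses concavity to bound the cost of the pointers by the zeroth order entropy of the sequence of phrases. It then passes to $H_k$ by a theorem on the entropy of parsings, due to Ga\'nczorz~\cite{Ganczorz} and to Ochoa and Navarro~\cite{ON}, together with Gagie's characterization of $H_k$~\cite{Gagie}. Further estimates deal with the $\log\log$ terms of the code, and a second argument is needed for $k=0$ and large alphabets, where the literals are not negligible.

In this paper we bound the pointers one at a time. Let $q(X)$ be the probability of a string $X$ under the order-$k$ statistics of the text. We show that all but $O(n/\log^2 n)$ phrases $X$ have length at most $\log^2 n$ and are copied from distance at most $(\log^4 n)/q(X)$. Such a phrase costs at most $\log(1/q(X)) + O(\log\log n)$ bits, and the exceptions are too few to matter. The entropy of the phrase sequence never appears, and the second argument disappears because a literal can be counted as a pointer of distance $\sigma$. No outside result is used.

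The ingredients have earlier sources. The observation that the distances of equal phrases sum to at most $n$ is used in~\cite{KVNP}; it underlies Elias's interval coding~\cite{Elias87} and is a finite form of Kac's lemma~\cite{Kac}. Giving phrases their Markov probabilities is standard in entropy bounds for parsings~\cite{Ganczorz,KM}. Our count of exceptions adapts to a single string the first-moment bound on recurrence times of stationary processes; see Wyner and Ziv~\cite{WZ} and Kontoyiannis~\cite{Kontoyiannis}. To count the ReLZ phrases we consider adjacent pairs, as in~\cite{KVNP}, and compare their number with the number of distinct substrings, as is usual for LZ (see~\cite{RRRS} and, recently,~\cite{Wu}).

It is also shown in~\cite{KVNP} that ReLZ can have $\Omega(z\log n)$ phrases, where $z$ is the number of LZ phrases, and this is conjectured to be tight. We keep the plan of that construction but replace its binary counter with a sparse string. This removes the analysis of carries and gives $\Omega(zn^{1/3})$ phrases.

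Sections~\ref{sec:prelim} and~\ref{sec:relz} contain the definitions. The entropy bound is proved in Section~\ref{sec:upper}. Section~\ref{sec:lower}, on which that proof does not depend, compares ReLZ with LZ.

\section{Preliminaries}\label{sec:prelim}

Throughout, $T[1,n]$ is a string over $\Sigma = \{1,\ldots,\sigma\}$, where $n \ge 4$ and $2 \le \sigma \le O(n)$. Logarithms are binary unless a base is shown. Both $\sigma$ and $k$ may depend on $n$.

For $W \in \Sigma^k$, let $T_W$ list the symbols that follow the occurrences of $W$ in $T$; for $k=0$ this is $T$ itself. Let $p(a \mid W)$ be the fraction of the symbols of $T_W$ that equal $a$, or $1/\sigma$ if $T_W$ is empty. The \emph{$k$th order empirical entropy} $H_k$ of $T$ is given by
\begin{equation}\label{eq:Hk}
nH_k = \sum_{i=k+1}^{n} \log\frac{1}{p(T[i] \mid T[i-k,i-1])}.
\end{equation}
This is the usual sum $\sum_W |T_W| H_0(T_W)$, written with one term per position.

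An \emph{LZ-like parsing} $T = P_1 \cdots P_c$ consists of non-empty \emph{phrases} of two kinds. A \emph{copying} phrase $P_j$ has a \emph{source}, an occurrence of $P_j$ starting $d_j \ge 1$ positions earlier. A \emph{literal} phrase is a single symbol stored explicitly; as in the analysis in~\cite{KVNP}, no symbol is a literal twice. The \emph{LZ parsing} goes from left to right, each time taking the longest possible copying phrase, or a literal if there is none. Its number of phrases is denoted by $z$.

An encoding of a parsing is \emph{rightmost} if every \emph{distance} $d_j$ is as small as possible. We use the costs of~\cite{KVNP}, which universal codes~\cite{Elias75} achieve. A copying phrase takes at most $\log d_j + O(1 + \log\log d_j + \log|P_j|)$ bits, with $\log\log 1$ read as $0$. A literal takes at most $\log\sigma + O(1+\log\log\sigma)$ bits.\footnote{The cost of literals is taken from the proof of~\cite[Lm.~3]{KVNP}. When $k>0$ that proof allows $O(\log\sigma)$ bits per literal. So does ours: $0<k=o(\log_\sigma n)$ forces $\sigma=o(n)$, so the extra $O(\sigma\log\sigma)$ bits are $o(n\log\sigma)$.}
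For a literal $P_j$ we \emph{define} $d_j = \sigma$. Then a phrase of either kind takes at most
\begin{equation}\label{eq:cost}
\log d_j + O(\log\log n + \log|P_j|)
\end{equation}
bits, which is always $O(\log n)$.

\section{ReLZ Parsing}\label{sec:relz}

Given a parameter $\ell$ with $0 \le \ell \le n$, call $T[1,\ell]$ the \emph{head} and $T[\ell+1,n]$ the \emph{tail}. ReLZ~\cite{KVNP} has two stages.

The first stage cuts $T$ into pieces that we call \emph{blocks}. The head is cut by LZ. The tail is cut by RLZ: the next block is the longest prefix of the remaining text that occurs in the head, or a single symbol if that prefix is empty.

The second stage regards the sequence of blocks as a string $T'$, in which equal blocks are equal symbols, and computes the LZ parsing of $T'$. Expanding the blocks gives the \emph{ReLZ parsing} $T = P_1 \cdots P_{\hat z}$. In particular, every phrase is a concatenation of whole blocks. A phrase can be a literal only if it is the first occurrence of a block in $T'$, so no symbol is a literal twice.

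\section{Empirical Entropy Upper Bound}\label{sec:upper}

We first bound the encoding of an arbitrary LZ-like parsing in terms of its number of phrases, and then count the phrases of ReLZ.

\begin{lemma}\label{lem:entropy}
For every $k \ge 0$, the rightmost encoding of an LZ-like parsing $T = P_1 \cdots P_c$ takes at most $nH_k + ck\log\sigma + O(c\log\log n + n/\log n)$ bits.
\end{lemma}
\begin{proof}
Generate a random sequence by drawing $k$ symbols uniformly and each further symbol from $p(\cdot \mid W)$, where $W$ consists of the $k$ preceding symbols. Let $q(X)$ be the probability that the sequence begins with $X$. For each length, the values $q(X)$ of the strings of that length sum to $1$. Each of the first $k$ symbols of $P_j$ contributes $\log\sigma$ to $\log(1/q(P_j))$, and each later symbol contributes its own term of~\eqref{eq:Hk}. Those terms are non-negative, so
\begin{equation}\label{eq:model}
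\sum_{j=1}^{c} \log\frac{1}{q(P_j)} \le nH_k + ck\log\sigma.
\end{equation}

Fix a string $X$, and let the copying phrases equal to $X$ start at $s_1 < s_2 < \cdots$. In the rightmost encoding their distances are at most $s_1, s_2 - s_1, s_3 - s_2, \ldots$, and hence sum to at most $n$. A literal equal to $X$ adds $\sigma$. Put $L = \log^2 n$. Grouping equal phrases, we get
\[
\sum_{j \,:\, |P_j| \le L} d_j\, q(P_j) \le (n+\sigma) \sum_{1 \le |X| \le L} q(X) \le (n+\sigma)L.
\]
Thus at most $(n+\sigma)/L$ phrases in this sum have $d_j\, q(P_j) > L^2$. Also, at most $n/L$ phrases are longer than $L$. At $O(\log n)$ bits each, these two kinds of exceptions take $O(n/\log n)$ bits in total.

Every other phrase has $|P_j| \le L$ and $d_j \le L^2/q(P_j)$. By~\eqref{eq:cost}, it takes at most $\log(1/q(P_j)) + O(\log\log n)$ bits. Summing and applying~\eqref{eq:model} gives the claim.
\end{proof}

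\begin{lemma}\label{lem:phrases}
Let $D_m$ be the number of distinct substrings of $T$ of length $m \ge 1$. For every $\ell$, the ReLZ parsing has $\hat z \le 2(D_m + m + n/m)$ phrases. In particular, $\hat z = O(n/\log_\sigma n)$.
\end{lemma}
\begin{proof}
Discard the last phrase and the phrases starting in the last $m-1$ positions of the head or of the tail; these are fewer than $2m$. Discard also every $P_j$ with $|P_jP_{j+1}| \ge m$; these are at most $2n/m$. For each remaining $P_j$, let $W_j$ be the substring of length $m$ that starts where $P_j$ starts. It lies within one of the two parts, head or tail, and has $P_jP_{j+1}$ as a proper prefix. It suffices to show that the $W_j$ within one part are distinct. Suppose that $W_i = W_j$ with $i<j$.

In the head, the earlier occurrence $W_i$ makes the first block of $P_j$ at least $m$ symbols long, although $|P_j| < m$.

In the tail, RLZ determines a block by reading only that block and the next symbol. So the blocks that form $P_jP_{j+1}$ are determined by $W_j$, and the same blocks are cut from the start of $W_i$. This sequence of blocks therefore has an earlier occurrence in $T'$, and the second stage would have taken a phrase longer than $P_j$.

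This proves the first bound. Now put $m = \lfloor \frac12\log_\sigma n \rfloor$. If $m \ge 1$, then $D_m + m \le 2\sigma^m \le 2\sqrt n$, so $\hat z \le 4\sqrt n + 8n/\log_\sigma n = O(n/\log_\sigma n)$. If $m = 0$, then $\hat z \le n \le 2n/\log_\sigma n$.
\end{proof}

Substituting $c = O(n/\log_\sigma n) = O(n\log\sigma/\log n)$ into Lemma~\ref{lem:entropy}, we obtain~\cite[Th.~1]{KVNP} with an explicit error term.

\begin{theorem}\label{thm:entropy}
Let $T[1,n]$ be a string over $\{1,\ldots,\sigma\}$ with $\sigma \le O(n)$. For all $\ell$ and $k \ge 0$, the rightmost encoding of the ReLZ parsing of $T$, with the costs of Section~\ref{sec:prelim}, takes at most
\[
nH_k + O\left(\frac{k}{\log_\sigma n} + \frac{\log\log n}{\log n}\right) n\log\sigma
\]
bits. For $k = o(\log_\sigma n)$, this is $nH_k + o(n\log\sigma)$.
\end{theorem}

The same substitution works for every LZ-like parsing with $O(n/\log_\sigma n)$ phrases, so the general statement~\cite[Lm.~3]{KVNP} follows too. As in~\cite{KVNP}, the sources need not be strictly rightmost: the proof applies whenever each copying phrase points to the nearest preceding equal phrase, if there is one. Arbitrary sources do not suffice~\cite[Ex.~1]{KVNP}.

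\section{Lower Bound}\label{sec:lower}

The next theorem implies~\cite[Th.~2]{KVNP}, which gives $\hat z = \Omega(z\log n)$ over the same alphabet with $\ell = o(n)$. We borrow two ideas from its proof: separators in the head force all blocks of the tail to have the same length, and the tail repeats one string in different alignments with the blocks. We also use the fact that no LZ-like parsing has fewer than $z$ phrases~\cite[Th.~1]{LZ76}.

\begin{theorem}\label{thm:lower}
For infinitely many $n$, there are a string $T[1,n]$ over $\{0,1,2\}$ and a parameter $\ell = \Theta(n^{2/3})$ such that $z = O(n^{1/3})$ and $\hat z = \Omega(n^{2/3})$. In particular, $\hat z = \Omega(zn^{1/3})$.
\end{theorem}
\begin{proof}
Let $b \ge 3$ be odd. Form $A$ by listing the $b+1$ binary strings of length $b$ that contain at most one $1$, each followed by a $2$. Put
\[
S = 1\,0^{b}\;1\,0^{b+1} \cdots 1\,0^{2b}, \qquad T = A\,S^b, \qquad \ell = |A| = (b+1)^2.
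\]
Then $|S| = b + 1 + 3b\cdot\frac{b+1}{2} \equiv 1 \pmod b$ and $n = \Theta(b^3)$. The prefix $AS$ consists of $O(b)$ runs of equal symbols, each of which needs at most two phrases, and the remaining $S^{b-1}$ is one copying phrase. Hence $z = O(b)$.

Every substring of length $b$ of the tail contains at most one $1$ and so occurs in $A$, whereas no longer binary string occurs in $A$. Thus all blocks of the tail have length $b$. We claim that no ReLZ phrase contains two of the $b(b+1)$ ones of the tail, which gives $\hat z \ge b(b+1)$.

Otherwise some phrase contains a substring $U = 1\,0^i\,1$ of the tail. Since $|U| > b$, there is a block boundary inside $U$. The phrase then has several blocks, so the second stage copied it from an identical sequence of blocks, starting $d > 0$ positions earlier in $T$. Hence $U$ also occurs $d$ positions earlier, with a block boundary at the same offset. That occurrence lies in the tail as well, because every $1$ of $A$ is followed by a $2$ before the next $1$. Comparing the two boundaries shows that $b$ divides $d$. But the runs of zeros in $S$ have distinct lengths, so $d = t|S|$ with $0 < t < b$. Then $d \equiv t \not\equiv 0 \pmod b$, a contradiction.
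\end{proof}

For their values of $n$ and $z$, these strings are the worst possible up to a constant factor. Indeed, in any string the leftmost occurrence of a substring contains the last symbol of an LZ phrase, so $D_m \le zm$. Lemma~\ref{lem:phrases} with $m = \lceil\sqrt{n/z}\,\rceil$ then gives $\hat z \le 10\sqrt{nz}$ for all $T$ and $\ell$, while the strings of Theorem~\ref{thm:lower} have $\hat z = \Omega(\sqrt{nz})$.

\end{document}
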